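\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\title{On Langer's inequality for pseudolines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By an inequality of Langer, $n$ lines have more than $n^2/3$ incidences with their intersection points, unless most of the lines are concurrent. We show that for large arrangements without very rich points, the lines do not have to be straight. If $n$ is large and at most $M$ of $n$ pseudolines are concurrent, then the number of incidences is at least $(\frac13+\frac1{2500})n(n-M)$. This proves Langer's inequality for large pseudoline arrangements with $M\le n/1000$. For every $M$, it gives at least $n(n-M)/9$ intersection points.
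\end{abstract}

\section{Introduction}

We study how few incidences an arrangement of pseudolines can have with its own vertices. Our main result is Theorem \ref{main}. It shows that the constant $1/3$, known for straight lines from algebraic geometry, follows from planarity alone. In Corollary \ref{cor:langer} we deduce Langer's inequality for large arrangements in which no point lies on more than a thousandth of the pseudolines. Corollary \ref{cor:beck} extends de Zeeuw's form of the Erd\H{o}s--Beck theorem to all large pseudoline arrangements.

An {\em arrangement of pseudolines} is a finite family of simple closed curves in the real projective plane, any two of which meet in exactly one point, where they cross. A {\em vertex} is a point $p$ lying on $m_p\ge2$ of the curves. Throughout the paper $n$ is the number of pseudolines, and
\[
I=\sum_p m_p,\qquad M=\max_p m_p .
\]
The arrangement is {\em trivial} if $M=n$. For straight lines, the following bound is a consequence of an orbifold Bogomolov--Miyaoka--Yau inequality.

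\begin{theorem}[Langer \cite{La}]\label{langer}
If an arrangement of $n$ lines in the complex projective plane has $M\le 2n/3$, then $I\ge n(n+3)/3$.
\end{theorem}

This strengthens an earlier inequality of Hirzebruch \cite{Hi}, and it has several applications in discrete geometry, surveyed by Pokora \cite{Po}. Han \cite{Ha} used it to show that every non-trivial arrangement of lines has a line with at least $n/3+1$ vertices (see Kroeker and Lund \cite{KL} for higher dimensions). De Zeeuw \cite{dZ} used it to show that $n$ real lines determine at least $n(n-M)/9$ vertices.

Brass, Moser and Pach asked for a combinatorial proof of Hirzebruch's inequality (Chapter 7 in \cite{BMP}). Counting pairs cannot give such bounds, since the lines of a finite projective plane have $I\sim n^{3/2}$. It is natural to ask whether the topology of the real plane is enough.

\begin{problem}\label{prob}
Does Theorem \ref{langer} hold for arrangements of pseudolines?
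\end{problem}

Questions of this type are discussed by Bokowski and Pokora \cite{BP} and by de Borbon and Panov \cite{dBP1}. The published quadratic bounds for pseudolines that we know of come from the crossing lemma, by Sz\'ekely's method \cite{Sz}, and their constants are much smaller. For the number of vertices, the arguments of Payne and Wood \cite{PW} give about $1/100$ in place of $1/9$. Pseudolines can also violate bounds expected for lines. Dirac conjectured that some line of a non-trivial arrangement has $n/2-O(1)$ vertices, but Lund, Purdy and Smith \cite{LPS} found arrangements with at most $4n/9$ vertices on every pseudoline.

We answer Problem \ref{prob} affirmatively when $n$ is large and $M\le n/1000$. We do not solve it in the whole range $M\le 2n/3$, and our threshold for $n$ is not explicit.

\section{Langer's inequality for pseudolines}

\begin{theorem}\label{main}
There is a threshold $n_0$ such that every arrangement of $n\ge n_0$ pseudolines satisfies
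\[
I\ \ge\ \Big(\frac13+\frac1{2500}\Big)\,n(n-M).
\]
\end{theorem}

The starting point is the inequality
\begin{equation}\label{frame}
-\sum_{i\ne j}\cos 2(\varphi_i-\varphi_j)=m-\Big|\sum_{j=1}^m e^{2\mathrm{i}\varphi_j}\Big|^2\le m,
\end{equation}
valid for any angles $\varphi_1,\dots,\varphi_m$. This is the planar case of Welch's bound \cite{We}, also called the frame potential inequality. De Borbon and Panov \cite{dBP2} used that inequality to reprove Theorem \ref{langer}, after putting the normal vectors of the lines in a balanced position. We borrow this idea, but pseudolines have no normal vectors, so we have to find the angles elsewhere.

We order the pseudolines and cut the order into blocks of consecutive elements. We then draw the arrangement as a tiling, in which counting the pseudolines of a block gives a Lipschitz function. In a typical small square these functions are almost linear. The number of crossings between two blocks in that square is then governed by the determinant of their gradients, just as for two families of parallel lines. We balance the gradients separately in every square and use their directions in (\ref{frame}).

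We need two classical facts about pseudolines; see \cite{Fe} for both.

\begin{theorem}[Melchior \cite{Me}]\label{melchior}
Every non-trivial arrangement of pseudolines satisfies $\sum_p(m_p-3)\le-3$.
\end{theorem}

\begin{theorem}[Goodman \cite{Go}, Goodman--Pollack \cite{GP}]\label{sweep}
The pseudolines of an arrangement can be labelled $1,\dots,n$, and its vertices can be ordered, so that the following holds. Start with the permutation $(1,\dots,n)$ and take the vertices in order. At each vertex, the labels of the pseudolines through it form an increasing string of consecutive entries, and we reverse this string. The last permutation is $(n,\dots,1)$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

Set
\[
\gamma=\frac1{150},\qquad \kappa=\frac13+\frac1{2000}.
\]
The weight $-\cos2\theta$ in (\ref{frame}) would give the constant $1/3-o(1)$. To get above $1/3$, we enlarge it slightly, and lower it near the angles for which (\ref{frame}) is tight at a double or a triple point. Writing $y_+=\max(y,0)$, let
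\[
B(x)=\big(3\gamma-2x^2\big)_++\Big(\frac\gamma2-\frac{(2|x|-1)^2}{6}\Big)_+ ,
\]
\[
w(\theta)=-(1+\gamma)\cos2\theta-B(\cos\theta).
\]
The function $w$ is continuous, even and $\pi$-periodic, and $|w|\le2$.

\subsubsection{The weight of a vertex}

\begin{lemma}\label{vertex}
For every $m\ge2$ and all real numbers $\varphi_1,\dots,\varphi_m$,
\[
\sum_{i\ne j}w(\varphi_i-\varphi_j)\le m+4\gamma(m-3).
\]
\end{lemma}

\begin{proof}
Put $S=\sum_j e^{2\mathrm{i}\varphi_j}$ and $x_{ij}=|\cos(\varphi_i-\varphi_j)|$. By the identity in (\ref{frame}), the left side is at most $(1+\gamma)m-E$, where
\[
E=|S|^2+\sum_{i\ne j}B(x_{ij})\ge0 .
\]
If $m\ge4$, then $\gamma m\le4\gamma(m-3)$ and we are done.

If $m=2$, then $|S|=2x_{12}$. Hence $E\ge4x_{12}^2+2(3\gamma-2x_{12}^2)=6\gamma$, and the left side is at most $2-4\gamma$.

If $m=3$, the triangle inequality gives $|S|\ge|2x_{ij}-1|$ for each of the six ordered pairs. Hence $B(x_{ij})\ge\gamma/2-|S|^2/6$, so $E\ge3\gamma$, and the left side is at most $3$.
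\end{proof}

\subsubsection{Choosing the angles}

\begin{lemma}\label{angles}
For any vectors $g_1,\dots,g_k\in\mathbb R^2$ there are angles $\varphi_1,\dots,\varphi_k$ such that
\[
\sum_{a<b}|\det(g_a,g_b)|\,w(\varphi_a-\varphi_b)\ \ge\ \kappa\sum_{a<b}|\det(g_a,g_b)| .
\]
\end{lemma}

\begin{proof}
We may assume that the vectors span the plane, since otherwise both sides vanish. Then $\sum_a|Tg_a|$ tends to infinity with the norm of $T$, so it has a minimum over $T\in SL_2(\mathbb R)$. (This is Petty's normalization \cite{Pe} of the polygon $\sum_a[0,g_a]$.) Applying $T$ does not change the determinants, so we assume that the minimum is at the identity. Write $g_a=r_a(\cos\varphi_a,\sin\varphi_a)$ with $r_a\ge0$. Differentiating along $T=e^{tH}$, for symmetric matrices $H$ of trace zero, gives
\begin{equation}\label{balanced}
\sum_a r_ae^{2\mathrm{i}\varphi_a}=0 .
\end{equation}

Let $K(\theta)=|\sin\theta|\,(w(\theta)-\kappa)$. Since $K(0)=0$, our task is to prove that $\sum_{a,b}r_ar_bK(\varphi_a-\varphi_b)\ge0$. For $j\in\mathbb Z$ put $K_j=\int_0^\pi K(\theta)\cos2j\theta\,d\theta$. The calculation below shows that $K_j=O(j^{-2})$, so the Fourier series of $K$ converges absolutely, and
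\[
\sum_{a,b}r_ar_bK(\varphi_a-\varphi_b)=\frac1\pi\sum_{j\in\mathbb Z}K_j\Big|\sum_a r_ae^{2\mathrm{i}j\varphi_a}\Big|^2 .
\]
The terms $j=\pm1$ vanish by (\ref{balanced}). We show that all other coefficients are positive.

We have $-\sin\theta\cos2\theta=(\sin\theta-\sin3\theta)/2$, and $\int_0^\pi\sin q\theta\cos2j\theta\,d\theta=2q/(q^2-4j^2)$ for odd $q$. With $\psi(\theta)=\sin\theta\,B(\cos\theta)$, this gives
\begin{equation}\label{coeff}
K_j=\frac{3(1+\gamma)}{4j^2-9}-\frac{1+\gamma-2\kappa}{4j^2-1}-\int_0^\pi\psi(\theta)\cos2j\theta\,d\theta .
\end{equation}
The graph of $B$ consists of three disjoint parabolic caps. The cap at $0$ has height $1/50$ and half-width $1/10$. The caps at $\pm1/2$ have height $1/300$ and half-width $\sqrt2/20$. A cap of height $h$ and half-width $d$ has area $4hd/3$ and total variation $2h$. Its derivative has total variation $8h/d$, including the two jumps. Therefore
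\[
\int_{-1}^1B=\frac1{375}+\frac{\sqrt2}{2250}<0.0033,\qquad \operatorname{Var}B<0.06,\qquad\operatorname{Var}B'<2.36 .
\]
For $j=0$ we get
\[
K_0=\frac{2(1+\gamma)}3-2\kappa-\int_{-1}^1B>\frac1{225}-\frac1{1000}-0.0033>0 .
\]

Now let $|j|\ge2$. The first two terms of (\ref{coeff}) add up to at least
\[
\frac{2+2\gamma+2\kappa}{4j^2-1}>\frac{8/3}{4j^2}.
\]
With $x=\cos\theta$ we have $\psi'(\theta)=xB(x)-(1-x^2)B'(x)$, so on $[0,\pi]$
\[
\operatorname{Var}\psi'\le\int_{-1}^1B+3\operatorname{Var}B+\operatorname{Var}B'<2.55 .
\]
The function $\psi$ vanishes near $0$ and $\pi$. Integrating by parts twice, the last term of (\ref{coeff}) is at most $2.55/(4j^2)$ in absolute value. Hence $K_j>0$.
\end{proof}

\subsubsection{From blocks to a tiling}

Fix an integer $k\ge2$ and let $n\ge k$. Label the pseudolines as in Theorem \ref{sweep}. Partition the labels into $k$ blocks of consecutive numbers, indexed in increasing order, whose sizes $n_1,\dots,n_k$ are $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. A pair of pseudolines is {\em mixed}, of type $(a,b)$, if its members are in blocks $a<b$. At most $n^2/(2k)$ pairs are not mixed.

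Let $v_a=(1,a)\in\mathbb R^2$, and let $Z$ be the convex polygon given by the Minkowski sum
\[
Z=\sum_{a=1}^k\frac{n_a}{n}\,[0,v_a].
\]
The next lemma is a form of the well-known correspondence between pseudoline arrangements and zonotopal tilings (see \cite{El,Fe}).

\begin{lemma}\label{tiling}
There are a tiling of $Z$ by parallelograms, one for each mixed pair, and $2k$-Lipschitz functions $u_1,\dots,u_k:Z\to[0,1]$, with the following properties.
\begin{enumerate}
\item A parallelogram of type $(a,b)$ has area $(b-a)/n^2$.
\item For $a<b$, the Jacobian $J_{ab}=\det(\nabla u_a,\nabla u_b)$ equals $1/(b-a)$ inside the parallelograms of type $(a,b)$, and $0$ inside the others.
\item For each vertex $p$ there is a compact convex set $Z_p\subset Z$ of diameter at most $2km_p/n$, which is tiled by the parallelograms of the mixed pairs crossing at $p$. If there is no such pair, then $Z_p$ is a segment.
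\end{enumerate}
\end{lemma}

\begin{proof}
To a permutation of the labels we assign a polygonal path in $\mathbb R^k$ starting at the origin. Its $j$-th step is $e_a/n$, where $a$ is the block of the $j$-th entry. The linear map $L:e_a\mapsto v_a$ takes this path bijectively onto the graph of a function on $[0,1]$. The permutation $(1,\dots,n)$ gives the lower boundary of $Z$, and $(n,\dots,1)$ gives the upper boundary.

Break each reversal in Theorem \ref{sweep} into swaps of adjacent increasing entries. Every pair is swapped exactly once. A swap inside a block does not change the path. A swap of type $(a,b)$ moves the path across a square with sides $e_a/n$ and $e_b/n$. The image of this square is a parallelogram of area $(b-a)/n^2$, which lies above the old graph and below the new one. So the graphs rise monotonically, and the parallelograms tile $Z$.

During the reversal at $p$, the graph changes from convex to concave over an interval of length $m_p/n$. Let $Z_p$ be the region between these two arcs. It is convex, and its diameter is at most $\sqrt{1+k^2}\,m_p/n$.

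On each parallelogram, define $u=(u_1,\dots,u_k)$ as the inverse of $L$ restricted to the corresponding square. Suppose that a point $z$ belongs to two parallelograms. By monotonicity, $z$ lies on every graph occurring between the two swaps. A swap raises the graph strictly at each abscissa where it changes the path, so all the corresponding paths have the same point above $z$. Thus $u$ is well defined and continuous.

On a parallelogram of type $(a,b)$ we have
\[
\nabla u_a=\frac{(b,-1)}{b-a},\qquad\nabla u_b=\frac{(-a,1)}{b-a},
\]
and the other gradients vanish. This gives the Jacobians. Since $Z$ is convex, it also gives the Lipschitz bound.
\end{proof}

In particular, each parallelogram of type $(a,b)$ contributes exactly $1/n^2$ to $\int J_{ab}$. So the Jacobians count crossings.

\subsubsection{Passing to the limit}

We now take a limit of the functions $u_a$, as is done with height functions in the theory of random tilings \cite{CKP}.

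\begin{claim}\label{asym}
For every $\varepsilon>0$, all sufficiently large arrangements of pseudolines satisfy $I\ge\kappa n(n-M)-\varepsilon n^2$.
\end{claim}

\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. They are non-trivial, and we may assume that $M/n\to\mu$. Fix an integer $k\ge2$ with $14/k<\varepsilon$, and apply Lemma \ref{tiling} to each arrangement. We mark the dependence on $n$ by a superscript.

Two vertices have at most one pseudoline in common. So by inclusion--exclusion, any $r$ vertices satisfy
\begin{equation}\label{few}
m_{p_1}+\dots+m_{p_r}\le n+\binom r2 .
\end{equation}
Call the $k$ vertices of largest multiplicity {\em heavy} (all vertices, if there are fewer than $k$). By (\ref{few}), at most $M(n+k^2)/2$ pairs cross at heavy vertices. By (\ref{few}) with $r=k+1$, every other vertex has $m_p\le n/k$ when $n$ is large.

\medskip\noindent{\em The limit.}
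The polygons $Z^n$ converge to $Z^\infty=\frac1k\sum_a[0,v_a]$. Extend each $u^n_a$ to a $2k$-Lipschitz function from $\mathbb R^2$ to $[0,1]$. By the theorems of Arzel\`a--Ascoli and Blaschke, we can pass to a subsequence along which
\begin{itemize}
\item each $u_a^n$ converges locally uniformly to a Lipschitz function $u_a^\infty$;
\item the sets $Z_p$ of the heavy vertices converge to compact convex sets.
\end{itemize}
Let $\Omega$ be the interior of $Z^\infty$ with these limit sets removed. Let $\Omega^n$ be $Z^n$ with the sets $Z_p$ of the heavy vertices removed. By convexity, the area of the symmetric difference of $\Omega^n$ and $\Omega$ tends to zero.

The Jacobians $J^n_{ab}$ are uniformly bounded, and they converge weak-$*$ in $L^\infty$ to $J^\infty_{ab}=\det(\nabla u^\infty_a,\nabla u^\infty_b)$. This is the classical weak continuity of determinants. Indeed, for every smooth compactly supported $\chi$,
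\[
\int\chi\,J_{ab}^n=-\int u^n_a\,\det(\nabla\chi,\nabla u^n_b).
\]
On the right side $u_a^n$ converges uniformly on the support of $\chi$, and $\nabla u_b^n$ converges weak-$*$.

It follows that $J^\infty_{ab}\ge0$ almost everywhere in $\Omega$ for $a<b$. Counting the mixed pairs which do not cross at a heavy vertex, we also get
\begin{equation}\label{mass}
\int_\Omega\sum_{a<b}J^\infty_{ab}=\lim_{n\to\infty}\int_{\Omega^n}\sum_{a<b}J^n_{ab}\ \ge\ \frac12\Big(1-\mu-\frac1k\Big).
\end{equation}

\medskip\noindent{\em The squares.}
For an array $\omega=(\omega_{ab})_{a<b}$ of real numbers define
\[
F(\omega)=\max_{\varphi_1,\dots,\varphi_k}\ \sum_{a<b}\omega_{ab}\,w(\varphi_a-\varphi_b).
\]
The function $F$ is Lipschitz and positively homogeneous. By Rademacher's theorem the gradients $\nabla u^\infty_a$ exist almost everywhere. Applying Lemma \ref{angles} to them gives
\[
F(J^\infty)\ge\kappa\sum_{a<b}J^\infty_{ab}\qquad\text{almost everywhere in }\Omega .
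\]
Consider the closed dyadic squares $Q$ of a given side length which are contained in the open set $\Omega$. As the side length tends to zero they exhaust $\Omega$, and the averages of $J^\infty$ over them converge to $J^\infty$ in $L^1(\Omega)$. Hence $\sum_QF\big(\int_QJ^\infty\big)\to\int_\Omega F(J^\infty)$.

Fix a side length for which the difference is less than $1/k$. For each of the finitely many squares $Q$, choose angles $\varphi^Q_1,\dots,\varphi^Q_k$ attaining the maximum in $F\big(\int_QJ^\infty\big)$. By (\ref{mass}) and weak-$*$ convergence, for all large $n$
\begin{equation}\label{squares}
\sum_Q\sum_{a<b}w(\varphi_a^Q-\varphi_b^Q)\int_QJ^n_{ab}\ \ge\ \frac{\kappa(1-\mu)}2-\frac2k .
\end{equation}
For large $n$, every square $Q$ lies in $Z^n$ and is disjoint from the sets $Z_p$ of the heavy vertices.

\medskip\noindent{\em Back to the vertices.}
Call a vertex $p$ {\em local} if $Z_p$ is contained in one of the squares, and assign one such square $Q$ to it. Give each pseudoline $i$ through $p$ the angle $\varphi_{p,i}=\varphi^Q_a$, where $a$ is the block of $i$. A mixed pair $i,j$ crossing at $p$ contributes exactly $w(\varphi_{p,i}-\varphi_{p,j})/n^2$ to (\ref{squares}).

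Every other parallelogram contributing to (\ref{squares}) belongs to a vertex $p$ which is not heavy, and for which $Z_p$ meets the boundary of a square. To count these parallelograms, choose $\delta>0$ so small that the closed $2k\delta$-neighbourhood of the boundaries of the squares has area at most $1/k$.
\begin{itemize}
\item If $m_p\le\delta n$, then $Z_p$ lies in this neighbourhood. Each parallelogram has area at least $1/n^2$, so these vertices account for at most $n^2/k$ parallelograms.
\item By (\ref{few}), for large $n$ there are fewer than $\lceil2/\delta\rceil$ vertices with $m_p>\delta n$, and their multiplicities add up to at most $2n$. Those which are not heavy have $m_p\le n/k$, so they account for at most $n^2/k$ parallelograms.
\end{itemize}
Since $|w|\le2$, removing all of these changes the left side of (\ref{squares}) by at most $4/k$. Adding the terms $w(0)/n^2$ for the pairs at local vertices which are not mixed changes it by at most $1/k$. Multiplying by $2n^2$, we obtain
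\[
\sum_{p\ \mathrm{local}}\ \sum_{\substack{i\ne j\\ \text{through }p}}w(\varphi_{p,i}-\varphi_{p,j})\ \ge\ \Big(\kappa(1-\mu)-\frac{14}k\Big)n^2 .
\]
The number $m_p+4\gamma(m_p-3)$ is positive at every vertex. So by Lemma \ref{vertex} and Theorem \ref{melchior}, the left side is at most
\[
\sum_p\big(m_p+4\gamma(m_p-3)\big)\le I .
\]
As $14/k<\varepsilon$ and $M/n\to\mu$, this contradicts the choice of the sequence.
\end{proof}

To finish the proof of Theorem \ref{main}, suppose first that $M\le n/2$. Then $n^2\le2n(n-M)$, and Claim \ref{asym} with $\varepsilon=1/20000$ gives
\[
I\ge\Big(\kappa-\frac1{10000}\Big)n(n-M)=\Big(\frac13+\frac1{2500}\Big)n(n-M).
\]
If $M>n/2$, take a vertex of multiplicity $M$. Each of the $n-M$ pseudolines avoiding it meets the $M$ pseudolines through it in distinct vertices. So $I\ge M(n-M)\ge n(n-M)/2$. \qed

\section{The inequalities of Langer and Erd\H{o}s--Beck}

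Let $t_r$ denote the number of vertices of multiplicity $r$.

\begin{corollary}\label{cor:langer}
If $n$ is large enough, then every arrangement of $n$ pseudolines with $M\le n/1000$ satisfies $I\ge n(n+3)/3$. Equivalently,
\[
t_2+\frac34t_3\ \ge\ n+\sum_{r\ge5}\Big(\frac{r^2}4-r\Big)t_r .
\]
In particular, one of the pseudolines contains at least $n/3+1$ vertices.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $3I\ge1.0012\cdot0.999\,n^2>1.0001\,n^2$, which exceeds $n(n+3)$ for large $n$. Since $\sum_r r(r-1)t_r=n(n-1)$, we have
\[
\sum_r\Big(r-\frac{r^2}4\Big)t_r=\frac{3I-n(n-1)}4 ,
\]
which gives the second form. The last statement follows because $I/n$ is the average number of vertices on a pseudoline.
\end{proof}

Erd\H{o}s conjectured, and Beck \cite{Be} proved, that $n$ lines determine at least $cn(n-M)$ vertices for an absolute constant $c>0$. We obtain de Zeeuw's value of $c$ for pseudolines, with no condition on $M$.

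\begin{corollary}\label{cor:beck}
Every arrangement of $n\ge n_0$ pseudolines has at least $n(n-M)/9$ vertices. At least $n(n-M)/18$ of them have multiplicity two or three.
\end{corollary}

\begin{proof}
We may assume that the arrangement is non-trivial. By Theorem \ref{melchior} the number of vertices is at least $I/3$. The same inequality gives $t_2\ge\sum_{r\ge4}t_r$, so at least half of the vertices are double or triple. Now apply Theorem \ref{main}.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Problem \ref{prob} remains open in general. A vertex of multiplicity comparable to $n$ occupies a fixed part of the tiling, and we simply discard the pairs crossing there. Can the factor $n-M$ in Theorem \ref{main} be replaced by $n$ when $M\le2n/3$?
\item What is the best constant in Theorem \ref{main} when $M=o(n)$? We did not optimize the weight $w$.
\item Is there an analogue of Theorem \ref{main} for the intersections of codimension two in arrangements of pseudohyperplanes?
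\end{enumerate}

\end{document}
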